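# Recurrence and uniqueness of infinitesimally invariant measures: the exact criterion for measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Trutnau proved that recurrence implies uniqueness of infinitesimally invariant measures when the diffusion matrix is in $W^{1,p}_{loc}$ and the drift is in $L^p_{loc}$, $p>d$. We treat measurable elliptic diffusion matrices and drifts in $L^d_{loc}$. Under recurrence, the infinitesimally invariant measure is unique if and only if the stochastic equation has weak uniqueness. Otherwise these measures span an infinite-dimensional space. In the plane, no regularity of the diffusion matrix is needed. In dimension $d\ge3$, VMO suffices and measurability does not. The drift exponent $d$ cannot be lowered.

## 1. Introduction

Let $d\ge2$. Let $A$ be a Borel field of symmetric nonnegative definite matrices on $\mathbb R^d$, let $b$ be a Borel vector field, and put
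$$L\phi=\tfrac12\operatorname{tr}(A\nabla^2\phi)+b\cdot\nabla\phi .$$
Let $\mathcal I$ be the cone of *infinitesimally invariant measures*. These are the nonnegative, locally finite, possibly infinite measures $\mu$ such that $|A|+|b|\in L^1_{loc}(\mu)$ and
$$\int L\phi\,d\mu=0\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^d).$$
We write $\dim\mathcal I$ for the dimension of its linear span.

### Previous results

Lee and Trutnau [LT, Theorems 3.15 and 3.17] assume that $A$ is locally uniformly elliptic, $A\in W^{1,p}_{loc}$ and $b\in L^p_{loc}$, with $p>d$. They prove that recurrence implies $\dim\mathcal I=1$, as well as existence and uniqueness of the invariant measure. Lyapunov criteria under such local assumptions are in [BKRS, Chapters 4 and 5].

For rougher coefficients, the closest results I know are the following.

* Bogachev, Röckner and Shaposhnikov [BRS] treat existence and uniqueness of probability solutions when $A$ has Dini mean oscillation and $b\in L^p_{loc}$, $p>d$, under additional global conditions.
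* Lee [Le] assumes $A\in VMO_{loc}$ and $\operatorname{div}A,\,b\in L^2_{loc}$. He proves Sobolev regularity of solutions whose density is assumed locally bounded, and applies it to uniqueness.
* For a well-posed martingale problem, Echeverría's theorem [EK, §4.9] and the superposition principle [T] show that probability solutions are invariant, under global continuity or integrability assumptions.
* Nadirashvili [N] and Safonov [S] showed that weak uniqueness can fail for measurable uniformly elliptic $A$ when $d\ge3$.

### Definitions

Our ellipticity hypothesis is:

**(Ell)** On each ball, the eigenvalues of $A$ lie between two positive constants, and $b\in L^d_{loc}$.

For a bounded open set $D$, let $\tau_D=\inf\{t\ge0:X_t\notin D\}$. A *solution in $D$* is a law on $C([0,\infty);\mathbb R^d)$ under which $X$ is stopped at $\tau_D$, the integrals $\int_0^{t\wedge\tau_D}(|A|+|b|)(X_s)ds$ are finite, and
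$$\phi(X_t)-\phi(X_0)-\int_0^{t\wedge\tau_D}L\phi(X_s)\,ds$$
is a local martingale for every $\phi\in C_c^\infty(\mathbb R^d)$. *Uniqueness holds in $D$* if there is at most one solution in $D$ from each starting point.

**(WU)** Uniqueness holds in every ball $B_n=\{|x|<n\}$.

This is weak uniqueness, up to explosion, for $dX=\sqrt{A(X)}\,dW+b(X)\,dt$.

An *$L$-diffusion* is a Borel Markov family $(\mathbb P_x)_{x\in\mathbb R^d}$, killed at $\zeta=\lim_n\tau_{B_n}$, which gives a solution in $B_n$ when stopped at $\tau_{B_n}$. Let $P_t$ be its semigroup. A measure $\mu$ is *invariant* if $\mu P_t=\mu$ for all $t$. The diffusion is *recurrent* if, for some nonzero $\sigma$-finite measure $\psi$,
$$\int_0^\infty P_t(x,E)\,dt=\infty\quad\text{for all }x\text{ whenever }\psi(E)>0 .$$
Recurrence in the sense of [LT] implies this property; see the end of Section 2.

### New results

**Theorem A.** Assume (Ell), and let a recurrent $L$-diffusion be given. It has a nonzero $\sigma$-finite invariant measure $m$, unique up to a constant, and $m\in\mathcal I$. Moreover:

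1. If (WU) holds, then $\mathcal I=\{cm:c\ge0\}$.
2. If (WU) fails, then $\dim\mathcal I=\infty$.

Uniqueness of the invariant measure of a recurrent process is classical. The new content is the dichotomy for $\mathcal I$. Each half of it holds in greater generality.

**Theorem B (no ellipticity or regularity).** Let $A$ and $b$ be merely Borel. Assume that (WU) holds and that there is a recurrent $L$-diffusion. Then $\dim\mathcal I\le1$, and every $\mu\in\mathcal I$ is invariant. Moreover, $(1-L)C_c^\infty(\mathbb R^d)$ is dense in $L^1(\mu)$, which is the range condition for $L^1$-uniqueness.

**Theorem C (no recurrence).** Assume (Ell). Then $\mathcal I\neq\{0\}$, and each nonzero element of $\mathcal I$ has an a.e. positive density in $L^{d/(d-1)}_{loc}$. If $\dim\mathcal I<\infty$, then (WU) holds.

Thus finite-dimensionality for the single stationary equation forces weak uniqueness from every starting point.

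For explicit statements we use the Lyapunov condition:

**(Lya)** There is $V\in C^2(\mathbb R^d)$ with $V(x)\to\infty$ as $|x|\to\infty$ and $LV\le0$ a.e. outside a ball.

**Corollary D.** Assume (Ell) and one of the following:

* $d=2$;
* all but countably many points have a neighbourhood on which $A$ is VMO.

Then (WU) holds and there is exactly one $L$-diffusion. If it is recurrent, in particular if (Lya) holds, then $\mathcal I$ consists of the multiples of its unique invariant measure.

Continuous matrices are locally VMO, so this contains the main theorem of [LT]. It requires no derivatives of $A$, no Dini condition, and no a priori finiteness of the measure or boundedness of its density.

**Theorem E (sharpness).**

1. For $d\ge3$ there are a bounded, measurable, uniformly elliptic $A$ and a bounded smooth $b$ with the following properties. Condition (Lya) holds, $L$-diffusions exist and are all recurrent, and $\mathcal I$ contains infinitely many linearly independent probability measures.
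2. For $d\ge2$ and $A=I$ there is a drift $b\in\bigcap_{p<d}L^p_{loc}$, smooth off the origin and equal to $-x$ for $|x|\ge2$, such that $\mathcal I$ contains two distinct probability measures. In particular, (Lya) holds but uniqueness fails.

## 2. Tools

We use the standard operations on martingale problems [SV, Chapter 6; EK, §§4.4–4.6]. Solutions can be stopped, mixed, and concatenated with Borel families of solutions. Given the past at a stopping time, the conditional law of the future is almost surely a solution. If one-dimensional marginals are unique from every starting point, then uniqueness holds.

**Superposition principle** [T, Theorem 2.5]. Let $\hat L$ have Borel coefficients $\hat A\ge0$ and $\hat b$ on $\mathbb R^N$. Let $(\nu_t)_{0\le t\le T}$ be a weakly continuous curve of probability measures solving $\partial_t\nu_t=\hat L^*\nu_t$, with $\int_0^T\!\int(|\hat A|+|\hat b|)\,d\nu_t\,dt<\infty$. Then some continuous solution of the martingale problem for $\hat L$ has marginals $\nu_t$.

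**Krylov's results.** Assume (Ell). Fix a ball $B_*$ and replace $(A,b)$ by $(I,0)$ outside it. The constants below may depend on $B_*$ and the coefficients, but not on the ball $B=B_r(z)\subset B_*$ or on the solution.

**(F1)** The modified coefficients admit a strong Markov family $(\mathbf P_x)$ of global solutions [K1, Theorem 1.7].

In particular, a solution in any $D\subset B_*$ can be continued to a global solution for the modified coefficients. This is a weak solution of the stochastic equation [K1, Lemma 1.6], so the next two estimates apply to it.

**(F2)** There is $d_0\in(d/2,d)$ such that, for $p\in[d_0,d]$, every solution in $B$ satisfies
$$\mathbb E\int_0^{\tau_B}|f(X_t)|\,dt\le Cr^{2-d/p}\|f\|_{L^p(B)}$$
[K1, Theorem 2.7]. Hence $\mathbb E\tau_B\le Cr^2$, and the local martingales defining a solution are uniformly integrable martingales.

**(F3)** For each $\gamma>0$ there is $c>0$ with the following property. If $E\subset B$ and $|E|\ge\gamma|B|$, then every solution in $B$ starting in $\overline B_{r/2}(z)$ spends time at least $cr^2$ in $E$ with probability at least $c$ [K1, Corollary 4.3].

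**(F4)** Call a bounded Borel function $v$ *harmonic* in an open set if $v(x)=\mathbf E_xv(X_{\tau_{B'}})$ for all balls $B'$ compactly contained in that set and all $x\in B'$. If $v\ge0$ is harmonic in $B$, then $\sup_{B_{r/2}(z)}v\le C\inf_{B_{r/2}(z)}v$. Harmonic functions are continuous [K2].

In each application, $B_*$ is a fixed ball containing the sets under consideration.

To compare definitions of recurrence, put $G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$. In [LT], recurrence means that $G_0f\in\{0,\infty\}$ a.e. for integrable $f\ge0$. By (F3), this gives $G_01_E=\infty$ a.e. whenever $|E|>0$. By (F2), $G_1(x,\cdot)$ is a nonzero absolutely continuous measure. Hence $G_01_E\ge G_1G_01_E=\infty$ everywhere, which is our definition with $\psi=dx$.

## 3. Proof of Theorem B

We first localize the superposition principle by collapsing the complement of a ball to a point. This removes all assumptions at infinity, including finite mass.

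**Lemma 1.** Let $D\Subset W$ be concentric balls. Let $(\mu_t)_{0\le t\le T}$ be a Borel family of nonnegative measures with $\sup_t\int_W(1+|A|+|b|)\,d\mu_t<\infty$ and
$$\int\phi\,d\mu_t-\int\phi\,d\mu_0=\int_0^t\!\!\int L\phi\,d\mu_s\,ds,\qquad\phi\in C_c^\infty(W).$$
Identify $\overline D$ with $\overline D\times\{1\}\subset\mathbb R^{d+1}$. There are $c>0$, a compact set $\Sigma\subset\mathbb R^{d+1}$ containing $D$ as a relatively open subset, and a continuous $\Sigma$-valued process $Y$ such that:

1. $\mathbb P(Y_t\in E)=c\mu_t(E)$ for Borel $E\subset D$.
2. Given the past at a stopping time at which $Y\in D$, the subsequent process, stopped on leaving $D$, is a solution in $D$ up to the terminal time.

If $\mu_t$ does not depend on $t$, then $Y$ can be defined on $[0,\infty)$.

*Proof.* Choose $0\le\chi\in C_c^\infty(W)$ such that $\chi=1$ near $\overline D$ and $W'=\{\chi>0\}$ is a ball. Put
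$$\Phi(x)=(\chi(x)x,\chi(x)),\qquad\Sigma=\Phi(\mathbb R^d).$$
Then $\Phi$ maps $W'$ homeomorphically onto $\Sigma\setminus\{0\}$, with inverse $(y',y_{d+1})\mapsto y'/y_{d+1}$. Outside $W'$, the map $\Phi$ and all its derivatives vanish.

For $x\in W'$ define
$$\hat A(\Phi(x))=D\Phi(x)A(x)D\Phi(x)^T,\qquad\hat b(\Phi(x))=L\Phi(x),$$
and let both coefficients vanish elsewhere. For small $c>0$,
$$\nu_t=c\,\Phi_*(\mu_t|_{W'})+(1-c\mu_t(W'))\,\delta_0$$
is a probability measure for every $t$.

If $F\in C^\infty(\mathbb R^{d+1})$, then $\phi=F\circ\Phi-F(0)$ belongs to $C_c^\infty(W)$, and the chain rule gives $L\phi=(\hat LF)\circ\Phi$. Therefore
$$\int F\,d\nu_t=F(0)+c\int\phi\,d\mu_t,\qquad\int\hat LF\,d\nu_t=c\int L\phi\,d\mu_t .$$
So $(\nu_t)$ is weakly continuous and solves the forward equation for $\hat L$, with integrable coefficients. The superposition principle gives a process $Y$ with these marginals. By continuity, it stays in $\Sigma$.

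Property 1 is immediate. Property 2 holds because, on $D\times\{1\}$, the operator $\hat L$ acts as $L$ on functions of the first $d$ variables. In the time-independent case, the initial and terminal laws agree, so copies of $Y$ can be concatenated. ∎

Suppose that (WU) holds, that an $L$-diffusion exists, and that $(\mu_t)$ satisfies the hypotheses of Lemma 1 on every ball. We claim that
$$\mu_0P_T\le\mu_T. \tag{1}$$
Take $D=B_n$. Condition on $Y_0=x\in D$, stop on leaving $D$, and continue after time $T$ with the stopped $L$-diffusion. By (WU), the resulting law is the stopped law $\mathbb P_x$ for $\mu_0$-a.e. $x$. For $E\subset D$ we get
$$c\mu_T(E)\ge\mathbb P(Y_s\in D\text{ for all }s\le T,\ Y_T\in E)=c\int_D\mathbb P_x(T<\tau_D,\ X_T\in E)\,\mu_0(dx).$$
Letting $n\to\infty$ proves (1).

The next lemma is classical; compare [Nu, Chapter 5].

**Lemma 2.** For a recurrent $L$-diffusion, every $\sigma$-finite measure $\mu$ with $\mu P_t\le\mu$ for all $t$ is invariant. Any two nonzero such measures are proportional.

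*Proof.* We use $\sum_{k\ge1}G_1^k=G_0$. Suppose that $\mu$ is $\sigma$-finite and $\mu G_1\le\mu$. Write $\mu=\eta+\mu G_1$ with $\eta\ge0$. Iteration gives $\eta G_0\le\mu$. Evaluating on a set $E$ with $\psi(E)>0$ and $\mu(E)<\infty$ shows that $\eta=0$. Thus $\mu G_1=\mu$.

If $\mu P_t\le\mu$ for all $t$ and $\mu(E)<\infty$, then $t\mapsto\mu P_t(E)$ is nonincreasing, is at most $\mu(E)$, and has $e^{-t}dt$-average $\mu(E)$. It is therefore constant, and $\mu$ is invariant.

Now let $\mu_1,\mu_2$ be nonzero, $\sigma$-finite and invariant, and let $s>0$. The first paragraph shows that $\mu_1\wedge s\mu_2$ is $G_1$-invariant. Hence so are the mutually singular measures $(\mu_1-s\mu_2)^\pm$. A nonzero $G_1$-invariant measure charges every set of positive $\psi$-measure, so one of these two measures vanishes. As $s$ is arbitrary, $d\mu_1/d(\mu_1+\mu_2)$ is constant. ∎

*Proof of Theorem B.* For $\mu\in\mathcal I$, apply (1) with $\mu_t=\mu$. Lemma 2 then shows that $\mu$ is invariant and that $\dim\mathcal I\le1$.

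For the density assertion, suppose that $|g|\le1$ and $\int(\phi-L\phi)g\,d\mu=0$ for all test functions $\phi$. The nonnegative measures $\mu_t^\pm=(1\pm e^{t-T}g)\mu$ satisfy the hypotheses of Lemma 1 on $[0,T]$. By (1) and invariance,
$$(1\pm g)\mu\ge\mu_0^\pm P_T\ge(1-e^{-T})\mu .$$
Letting $T\to\infty$ gives $g=0$ $\mu$-a.e. The Hahn–Banach theorem finishes the proof. ∎

## 4. Local bounds and existence

In Sections 4–7 we assume (Ell). Put $d'=d/(d-1)$. The next proof adapts the cycle argument used for Green functions in [K1, §2].

**Lemma 3.** Let $E\subset B_R$ with $|E|>0$. There is $C$ such that
$$\int_{B_R}|f|\,d\mu\le C\mu(E)\|f\|_{L^d(B_R)}$$
for every Borel $f$ and every measure $\mu\ge0$ satisfying $\int_{B_{3R}}(1+|b|)\,d\mu<\infty$ and $\int L\phi\,d\mu=0$ for all $\phi\in C_c^\infty(B_{3R})$.

*Proof.* Take $Y$ and $c$ from Lemma 1, with $D=B_{2R}$, $W=B_{3R}$ and $\mu_t=\mu$. Define successive cycles, each starting when $Y$ enters $\overline B_R$ and ending when it next leaves $B_{2R}$. Let $N_t$ be the expected number of cycles begun by time $t$. Applying (F2) and (F3) at the start of each cycle gives
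$$ct\int_{B_R}|f|\,d\mu\le C_1N_t\|f\|_{L^d(B_R)},\qquad c_1N_t\le ct\,\mu(E)+C_2 .$$
Here $C_2$ bounds the expected remaining length of a cycle in progress at time $t$, again by (F2). The constants $c_1,C_1,C_2$ do not depend on $\mu$ or $t$. Combine the inequalities, divide by $ct$, and let $t\to\infty$. ∎

It follows that every $\mu\in\mathcal I$ has a density in $L^{d'}_{loc}$. If $\mu$ vanishes on a set of positive Lebesgue measure, then $\mu=0$. We also obtain the following.

**Compactness.** Let $h\ge1_{B_1}$ be bounded with compact support. Suppose that $\int h\,d\mu_n=1$ and that, for each $R$, the measures $\mu_n$ satisfy the hypotheses of Lemma 3 for all large $n$. Then a subsequence converges weakly in $L^{d'}_{loc}$ to some $\mu$ with $\int h\,d\mu=1$. Since $L\phi\in L^d$ has compact support, $\mu\in\mathcal I$.

**Lemma 4.** The cone $\mathcal I$ contains a nonzero measure $\mu$. Given an $L$-diffusion, we can choose it so that $\mu P_t\le\mu$ for all $t$.

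*Proof.* Fix points $y_n$ with $|y_n|=n/2$. Take a solution in $B_n$ from $y_n$, and define
$$\gamma_n(f)=\mathbb E\int_0^{\tau_{B_n}}f(X_t)\,dt .$$
By (F2), $\gamma_n$ integrates $1+|b|$, and by (F3), $\gamma_n(B_1)>0$. Also $\gamma_n(L\phi)=-\phi(y_n)=0$ for $\phi\in C_c^\infty(B_{n/2})$. By compactness, a subsequence of $\gamma_n/\gamma_n(B_1)$ converges to a nonzero $\mu\in\mathcal I$.

Given an $L$-diffusion, use it to define $\gamma_n$. Let $P^k_t$ be its semigroup killed on leaving $B_k$. For bounded compactly supported $f\ge0$ and $k\le n$, the Markov property gives $\gamma_n(P_t^kf)\le\gamma_n(f)$. Normalize, let $n\to\infty$ along the subsequence, and then let $k\to\infty$. ∎

## 5. The set where weak uniqueness fails

Define
$$Z=\{z:\text{uniqueness fails in }B_r(z)\text{ for every }r>0\}.$$
Solutions can be continued by (F1), so uniqueness in an open set implies uniqueness in its open subsets. Hence $Z$ is closed.

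By the usual localization argument, uniqueness holds in every bounded open set $D$ disjoint from $Z$. Indeed, on a compact subset of $D$, uniqueness holds in balls of a fixed radius. One conditions at the successive exit times from these balls and then exhausts $D$. In particular, (WU) holds if and only if $Z=\emptyset$.

For a solution $Q$ in a ball $D$, write
$$G^Q_\lambda f=\mathbb E^Q\int_0^{\tau_D}e^{-\lambda t}f(X_t)\,dt .$$

**Lemma 5.** Fix $\lambda_0\ge0$. Suppose that, for every bounded Borel $f$, the value $G^Q_{\lambda_0}f$ depends only on the starting point of $Q$. Then uniqueness holds in $D$.

*Proof.* Denote this value by $Jf(x)$. By (F1) and (F2), $J$ is a bounded operator on bounded Borel functions. If $Q$ starts from $x$, conditioning and Fubini's theorem give
$$G^Q_\lambda f=Jf(x)+(\lambda_0-\lambda)\,G_\lambda^Q(Jf).$$
Iteration determines the measure $G_\lambda^Q$ for all $\lambda>\lambda_0$ close to $\lambda_0$. Moreover,
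$$\lambda\int_0^\infty e^{-\lambda t}\,\mathbb E^Q\phi(X_t)\,dt=\phi(x)+G^Q_\lambda(L\phi).$$
Uniqueness of Laplace transforms now determines the one-dimensional marginals from every starting point. ∎

Using Harnack's inequality to remove an isolated point is a known idea for bounded coefficients; see [CEF] and [K4]. The following version allows $L^d$ drift and assumes no continuity off the point.

**Lemma 6.** The set $Z$ has no isolated points. Hence it is empty or uncountable.

*Proof.* After a translation, suppose that $D=B_R$ meets $Z$ only at $0$. Then uniqueness holds in $D\setminus\{0\}$. Let $\sigma$ be the exit time from this set. Let $f\ge0$ be bounded and vanish on $B_{r_0}$, where $r_0<R$. Put
$$v(x)=\mathbf E_x\int_0^\sigma f(X_t)\,dt,\qquad q(x)=\mathbf P_x(X_\sigma\in\partial D).$$
Both functions are harmonic in $B_{r_0}\setminus\{0\}$.

Let $Q$ be any solution in $D$ from $0$, and let $r<r_0$. Consider the successive pieces of the path that begin at the first hit of $\partial B_r$ after a visit to $0$, and end at the next hit of $\{0\}\cup\partial D$. Let $\nu_r$ be the expected counting measure of their starting points.

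There are almost surely finitely many pieces, since the path is continuous and $\tau_D<\infty$. Exactly one ends on $\partial D$, and $f(X_t)=0$ at all times before $\tau_D$ outside the pieces. Uniqueness in $D\setminus\{0\}$ therefore gives
$$\int q\,d\nu_r=1,\qquad\int v\,d\nu_r=G_0^Qf .$$
By (F4) and connectedness, $q>0$ on $B_{r_0}\setminus\{0\}$. Let $\alpha(r)$ and $\beta(r)$ be the infimum and supremum of $v/q$ on $\partial B_r$. Then
$$\alpha(r)\le G_0^Qf\le\beta(r). \tag{2}$$

Put $\ell=\limsup_{r\to0}\alpha(r)$. This number is finite and does not depend on $Q$. For $\varepsilon>0$, the function $w=v-(\ell-\varepsilon)q$ is nonnegative on a sequence of spheres shrinking to $0$. By the strong Markov property on the intervening annuli, $w\ge0$ in a punctured ball.

Since $d\ge2$, any two points of $\partial B_r$ can be joined by a chain of boundedly many balls of radius $r/8$ centred on $\partial B_r$. Applying (F4) to $w$ and $q$ gives, for small $r$,
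$$\beta(r)-\ell+\varepsilon\le C\,(\alpha(r)-\ell+\varepsilon),$$
with $C$ independent of $r$ and $\varepsilon$. Letting $r\to0$ and then $\varepsilon\to0$ yields $\limsup_{r\to0}\beta(r)\le\ell$. By (2), $G_0^Qf=\ell$.

For a solution from $x\neq0$, conditioning at $\sigma$ now gives $G_0^Qf=v(x)+(1-q(x))\ell$. By (F2), $G_0^Q$ does not charge $\{0\}$. So the whole measure $G_0^Q$ is determined by the starting point. Lemma 5 gives uniqueness in $D$, contradicting $0\in Z$. ∎

Next we show that nonuniqueness is visible on a set of positive measure.

**Lemma 7.** Suppose that uniqueness fails in a ball $D$. Then there are a Borel function $g$ with $|g|\le1_D$, and two Borel families $(Q_x)_{x\in D}$ and $(Q'_x)_{x\in D}$ of solutions in $D$ from $x$, such that
$$G_1^{Q'_x}g>G_1^{Q_x}g$$
on a set of positive Lebesgue measure.

*Proof.* Let $Q_x$ be $\mathbf P_x$ stopped at $\tau_D$. Suppose that the conclusion fails. Applying this to $\pm g$, we get $G_1^{Q'_x}g=G_1^{Q_x}g$ a.e., for every such $g$ and every Borel family $(Q'_x)$.

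Fix $g$ and put $u(x)=G_1^{Q_x}g$. On any ball $B=B_r(z)\Subset D$, the strong Markov property gives
$$|u(x)-\mathbf E_xu(X_{\tau_B})|\le2\,\mathbf E_x\tau_B\le Cr^2 .$$
The function $x\mapsto\mathbf E_xu(X_{\tau_B})$ is continuous in $B$ by (F4). Letting $r\to0$ shows that $u$ is continuous at $z$.

Let $Q$ be any solution from $x_0\in D$. The measure
$$\frac1\varepsilon\int_0^\varepsilon Q(X_{s+\cdot}\in\cdot\,,\ s<\tau_D)\,ds$$
is a multiple of a solution in $D$. Its initial law is absolutely continuous by (F2). Disintegrate it over the starting point, and use $Q_x$ on the exceptional set to obtain a Borel family of solutions. The a.e. equality above gives
$$\frac1\varepsilon\int_0^\varepsilon\mathbb E^Q\Big[1_{s<\tau_D}\int_s^{\tau_D}e^{s-t}g(X_t)\,dt\Big]ds=\frac1\varepsilon\int_0^\varepsilon\mathbb E^Q\big[1_{s<\tau_D}u(X_s)\big]ds .$$
As $\varepsilon\to0$, this becomes $G_1^Qg=u(x_0)$. Lemma 5 gives uniqueness in $D$, a contradiction. ∎

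**Lemma 8.** Let $D\Subset D'$ be balls. A solution in $D'$ starting at $z\in\partial D$ almost surely spends positive time outside $\overline D$ in every interval $(0,t)$.

*Proof.* For large $k$, let $\theta_k$ be the exit time from $B_{2^{-k}}(z)$. By (F2), $\theta_k\downarrow0$. At least half of each of these balls lies outside $\overline D$. By (F3), given the past at $\theta_{k+1}$, the path visits the complement of $\overline D$ during $[\theta_{k+1},\theta_k]$ with probability at least $c>0$, uniformly in $k$. The probability of no visit before $\theta_k$ is thus at most $(1-c)^i$ for every $i$, and so is zero. Continuity of the path completes the proof. ∎

## 6. Proofs of Theorems C and A

By Section 4, it remains for Theorem C to show that $\dim\mathcal I=\infty$ when (WU) fails. Fix $N$. We prove that $\dim\mathcal I\ge N-1$.

The construction restarts the process at its current position at a rate $h$. At each restart, we may choose which solution to follow. Every such choice produces an element of $\mathcal I$, and we show that changes in $N$ disjoint regions have independent effects.

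**Step 1: two families of solutions.** By Lemma 6, $Z$ is infinite. Choose balls $D_1,\dots,D_N$ with disjoint closures, centred at points of $Z$. Put $O=\bigcup_jD_j$, and choose $R\ge1$ with $\overline O\subset B_R$.

On each $D_j$, Lemma 7 gives a function $g_j$ and families $Q_x,Q_x'$ such that
$$e_j(x):=G_1^{Q'_x}g_j-G_1^{Q_x}g_j>0$$
on a subset of $D_j$ of positive measure.

Continue both families after $\tau_{D_j}$ up to explosion, using (F1) successively in larger balls. For $x\notin O$, use one such continuation from time zero for both families. We obtain Borel families $\mathbb Q_x,\mathbb Q'_x$, $x\in\mathbb R^d$, which agree for $x\notin O$ and give solutions in every $B_n$. They need not be Markov.

**Step 2: decoupling the balls.** For $M\ge1$ put
$$h=1_O+M1_{B_R\setminus O},\qquad H_t=\int_0^th(X_s)\,ds,$$
$$Kf(x)=\mathbb E^{\mathbb Q_x}\int_0^\zeta e^{-H_t}(hf)(X_t)\,dt .$$
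Define $K'$ in the same way from $\mathbb Q'_x$. Both kernels have total mass at most one.

For $x\in D_j$ we have
$$\lim_{M\to\infty}(K'-K)g_k(x)=\begin{cases}e_j(x),&k=j,\\0,&k\ne j.\end{cases} \tag{3}$$
Indeed, the times before $\tau_{D_j}$ contribute exactly the right-hand side. Under either law, the remaining contribution is bounded by
$$\mathbb E\int_{\tau_{D_j}}^\zeta e^{-H_t}1_O(X_t)\,dt .$$
By Lemma 8, the path spends positive time in $B_R\setminus O$ immediately after $\tau_{D_j}$. So $H_t\to\infty$ as $M\to\infty$ for every $t\in(\tau_{D_j},\zeta)$. The integrand is dominated by its value at $M=1$, whose integral is at most one. This proves (3).

By (3), we can fix $M$ so large that each set
$$E_j=\Big\{x\in D_j:\ (K'-K)g_j(x)>\sum_{k\ne j}|(K'-K)g_k(x)|\Big\}$$
has positive Lebesgue measure.

**Step 3: stationary measures.** Let $\mathbb Q^j_x=\mathbb Q'_x$ for $x\in E_j$, and $\mathbb Q^j_x=\mathbb Q_x$ otherwise. The corresponding kernel is
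$$K^j=K+1_{E_j}(K'-K).$$
For $n>2R$ and $x\in B_n$, define
$$\Gamma_n^jf(x)=\mathbb E^{\mathbb Q_x^j}\int_0^{\tau_{B_n}}e^{-H_t}f(X_t)\,dt,\qquad K_n^jf=\Gamma_n^j(hf).$$
The product rule for $e^{-H_t}\phi(X_t)$ gives
$$\Gamma_n^j(L\phi)=K_n^j\phi-\phi,\qquad\phi\in C_c^\infty(B_n). \tag{4}$$
By (F2), $\Gamma_n^j(1+|b|)$ is bounded and $\mathbb E\tau_{B_n}\le C_n$. Jensen's inequality gives
$$K_n^j1=1-\mathbb E\,e^{-H_{\tau_{B_n}}}\le1-e^{-MC_n}<1 .$$

Choose $y_n$ with $|y_n|=n/2$, and set
$$\mu_n^j=c_n^j\sum_{i\ge0}\delta_{y_n}(K_n^j)^i\,\Gamma_n^j .$$
The series converges geometrically, and its sum integrates $1+|b|$. By (F3), $K_n^j1(y_n)>0$, so we can choose $c_n^j>0$ such that $\int h\,d\mu_n^j=1$.

By (4), the series for $\mu_n^j(L\phi)$ telescopes to $-c_n^j\phi(y_n)$. This is zero for $\phi\in C_c^\infty(B_{n/2})$. By the compactness statement in Section 4, along a common subsequence,
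$$\mu_n^j\to\mu^j\in\mathcal I\setminus\{0\}\quad\text{weakly in }L^{d'}_{loc},\qquad j=1,\dots,N.$$

**Step 4: linear independence.** The probability measure $\pi_n^j=h\mu_n^j$ equals $c_n^j\sum_{i\ge1}\delta_{y_n}(K_n^j)^i$. Hence
$$\pi_n^j-\pi_n^jK_n^j=c_n^jK_n^j(y_n,\cdot)=t_n^j\,\nu_n, \tag{5}$$
where $t_n^j\in[0,1]$ and $\nu_n$ is $K_n^j(y_n,\cdot)$ normalized to have mass one. Since $y_n\notin O$, the measure $\nu_n$ does not depend on $j$.

Pass to a further subsequence along which $t_n^j\to t^j$ and $\nu_n(g_k)\to v_k$ for all $j,k$. The functions $K_n^jg_k$ converge to $K^jg_k$ pointwise and boundedly, hence strongly in $L^d(B_R)$. We can therefore test (5) against $g_k$ and pass to the limit:
$$\int h\,(g_k-K^jg_k)\,d\mu^j=t^jv_k . \tag{6}$$

Define a linear map $\Lambda:\operatorname{span}\mathcal I\to\mathbb R^N$ by
$$\Lambda(\mu)_k=\int h\,(g_k-Kg_k)\,d\mu .$$
Since $h=1$ on $E_j$, equation (6) says that
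$$\Lambda(\mu^j)_k-t^jv_k=\int_{E_j}(K'-K)g_k\,d\mu^j=:m_{jk}.$$
Lemma 3 gives $\mu^j(E_j)>0$. By the definition of $E_j$,
$$m_{jj}>\sum_{k\ne j}|m_{jk}| .$$
So the matrix $(m_{jk})$ is invertible. Its rows lie in $\operatorname{range}\Lambda+\mathbb Rv$, where $v=(v_1,\dots,v_N)$. Thus $\Lambda$ has rank at least $N-1$. This proves Theorem C. ∎

*Proof of Theorem A.* Lemmas 4 and 2 give an invariant measure $m\in\mathcal I\setminus\{0\}$ and its uniqueness. Assertion 1 follows from Theorem B, and assertion 2 from Theorem C. ∎

## 7. Proof of Corollary D

**The VMO case.** Krylov proved weak uniqueness for bounded, uniformly elliptic $A\in VMO(\mathbb R^d)$ and $b\in L^d(\mathbb R^d)$; see [K3] and [K1, Theorem 1.4]. If $A$ is VMO near $z$, apply this to $\chi A+(1-\chi)I$ and $\chi b$, where $0\le\chi\le1$ is a smooth cutoff with small support and $\chi=1$ near $z$. It follows that $z\notin Z$. Thus $Z$ is countable, and Lemma 6 shows that it is empty.

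**The planar case.** We use the classical perturbation argument of Cordes, Talenti and Campanato. Fix $z$, take $B_*=B_1(z)$, and let $D=B_r(z)$ with $r\le1$. For $w\in L^p(D)$, let $u\in W^{2,p}(D)\cap W_0^{1,p}(D)$ solve $\Delta u=w$, and put
$$Sw=(u_{11}-u_{22},\,2u_{12}).$$
The operator $S$ is bounded on $L^p$ for $1<p<\infty$, with norm $s_p$ independent of $r$.

We have $|Sw|^2=2|\nabla^2u|^2-(\Delta u)^2$. The Miranda–Talenti inequality $\|\nabla^2u\|_2\le\|\Delta u\|_2$ therefore gives $s_2\le1$. By interpolation, $\limsup_{p\to2}s_p\le1$.

A direct computation gives
$$\frac4{\operatorname{tr}A}Lu=w+\xi\cdot Sw+\tilde b\cdot\nabla u,\qquad\xi=\frac{(a_{11}-a_{22},\,2a_{12})}{\operatorname{tr}A},\quad\tilde b=\frac{4b}{\operatorname{tr}A}.$$
On $B_*$ we have $|\xi|^2=1-4\det A/(\operatorname{tr}A)^2\le k^2$ for some $k<1$. Fix $p\in[d_0,2)$ with $ks_p<1$. The Hölder and Sobolev inequalities give
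$$\|\tilde b\cdot\nabla u\|_p\le\|\tilde b\|_{L^2(D)}\|\nabla u\|_{2p/(2-p)}\le C_p\|\tilde b\|_{L^2(D)}\|w\|_p,$$
where $C_p$ is independent of $r$ by scaling.

For small $r$, the map $w\mapsto\xi\cdot Sw+\tilde b\cdot\nabla u$ thus has norm less than one. So for every bounded $f$ there is $u\in W^{2,p}(D)\subset C(\overline D)$ with $Lu=-f$ and $u|_{\partial D}=0$.

Approximate $u$ in $W^{2,p}(D)$ by functions $u_i\in C^\infty(\overline D)$. Then $u_i\to u$ uniformly and $Lu_i\to Lu$ in $L^p(D)$. By (F2), every solution $Q$ from $x$ satisfies $G_0^Qf=u(x)$. Lemma 5 gives $z\notin Z$, so (WU) holds.

In both cases, (WU) makes the stopped families from (F1) consistent as the ball increases. They define the unique $L$-diffusion.

**(Ell) and (Lya) imply recurrence of every $L$-diffusion.** We may assume $V\ge0$. Let $R$ be large. Starting from $x$ with $R<|x|<n$, optional stopping shows that the probability of reaching $\partial B_n$ before $\overline B_R$ is at most $V(x)/\inf_{\partial B_n}V$. This tends to zero as $n\to\infty$, and exit times from balls are finite. So the process almost surely returns to $\overline B_R$ after each exit from $B_{2R}$.

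Let $E\subset B_R$ have positive measure. By (F3), each of the infinitely many cycles contributes at least a fixed positive amount to the expected time spent in $E$. This proves recurrence with $\psi=dx$. Theorem A completes the proof. ∎

## 8. Proof of Theorem E

### Measurable diffusion in dimension at least three

By [N] and [S], there is a bounded, measurable, uniformly elliptic $A$ for which (WU) fails with zero drift. By Girsanov's theorem, it also fails with
$$b(x)=-\frac{x}{\sqrt{1+|x|^2}} .$$
Theorem C gives $\dim\mathcal I=\infty$.

The coefficients are bounded and uniformly elliptic, so an $L$-diffusion exists by Krylov's Markov selection theorem [K5]. The function $V=|x|^2$ satisfies $LV\le-1$ outside some ball $B_R$. By Section 7, every $L$-diffusion is recurrent.

It remains to show that every $\mu\in\mathcal I$ is finite. Let $\eta$ be smooth, concave and nondecreasing, with $\eta'=1$ on $[0,k]$ and $\eta=0$ on $[k+1,\infty)$. Then $\eta(V)$ is a test function and $L\eta(V)\le\eta'(V)LV$. Integration gives
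$$\mu(\{V\le k\}\setminus B_R)\le\int_{B_R}|LV|\,d\mu .$$
Let $k\to\infty$. ∎

### Drift just below $L^d$

The construction adapts the idea behind Zhikov's example of a weighted Sobolev space in which smooth functions are not dense [Zh].

Choose a smooth function $\kappa:\mathbb R\to[-1,d-\frac32]$ with $\kappa(s)=-1$ for $|s|\le\frac14$ and $\kappa(s)=d-\frac32$ for $|s|\ge\frac12$. Choose $\rho$ smooth and positive on $\mathbb R^d\setminus\{0\}$ such that
$$\rho(x)=|x|^{-\kappa(x_1/|x|)}\quad(0<|x|\le1),\qquad\rho(x)=e^{-|x|^2}\quad(|x|\ge2).$$
Let $A=I$ and $b=\nabla\rho/(2\rho)$, with $b(0)=0$. Near the origin,
$$|b(x)|\le C\,\frac{1+|\log|x||}{|x|},\qquad\rho(x)\le|x|^{3/2-d}.$$
So $b\in L^p_{loc}$ for all $p<d$, and $(1+|b|)\rho\in L^1(\mathbb R^d)$. Also $b=-x$ for $|x|\ge2$.

For $v\in W^{1,2}_{loc}(\mathbb R^d\setminus\{0\})$, put $\mathcal E(v)=\int|\nabla v|^2\rho\,dx$. If $v$ is bounded and $\mathcal E(v)<\infty$, then
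$$\int(L\phi)\,v\rho\,dx=-\frac12\int\nabla v\cdot\nabla\phi\;\rho\,dx,\qquad\phi\in C_c^\infty(\mathbb R^d). \tag{7}$$
To see this, use $\rho L\phi=\frac12\operatorname{div}(\rho\nabla\phi)$ and integrate by parts outside $B_r$. The boundary term is $O(r^{1/2})$. Taking $v=1$ shows that $\rho\,dx\in\mathcal I$.

Let $S_\pm=\{\omega\in\mathbb S^{d-1}:\pm\omega_1>\frac12\}$. Let $\mathcal C$ be the class of $v$ with $\mathcal E(v)<\infty$ such that, as $r\to0$,
$$v(r\,\cdot)\to1\ \text{ in }L^2(S_+),\qquad v(r\,\cdot)\to0\ \text{ in }L^2(S_-).$$

This class is nonempty. Take a smooth $\eta$ equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$, and multiply $\eta(x_1/|x|)$ by a cutoff equal to one near $0$. Near $0$, the gradient is $O(1/|x|)$ and is supported where $\rho=|x|$. Hence the energy is finite.

On the cones over $S_\pm$ inside $B_1$, we have $\rho\,dx=r^{1/2}\,dr\,d\omega$. Integration along rays and the Cauchy–Schwarz inequality give, for $v\in\mathcal C$ and $r<1$,
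$$\|v(r\,\cdot)-1\|^2_{L^2(S_+)}+\|v(r\,\cdot)\|^2_{L^2(S_-)}\le2r^{1/2}\,\mathcal E(v). \tag{8}$$

Take a minimizing sequence for $\mathcal E$ in $\mathcal C$. By truncation, we may assume that its values lie in $[0,1]$. A subsequence converges weakly in $W^{1,2}_{loc}(\mathbb R^d\setminus\{0\})$ to some $v$ with $0\le v\le1$. Traces on spheres converge weakly, so the uniform bound from (8) shows that $v\in\mathcal C$. By lower semicontinuity, $v$ is a minimizer.

For every test function $\phi$ and every $t\in\mathbb R$, the function $v+t(\phi-\phi(0))$ belongs to $\mathcal C$. Hence $\int\nabla v\cdot\nabla\phi\,\rho\,dx=0$. By (7), $(1+v)\rho\,dx\in\mathcal I$. Since $v\in\mathcal C$ is not constant, normalizing $\rho\,dx$ and $(1+v)\rho\,dx$ gives two distinct probability measures in $\mathcal I$. ∎
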